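\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\fs}{\mathsf{s}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Fluid-particle separation with telegraph noise:\\ moments of every real order for slow and fast strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the growth rates $\gamma(n)$ of the moments of the distance between two fluid particles in a smooth incompressible 2D flow. The Lagrangian strain is built from three telegraph noises of amplitude $a$ and correlation time $1/\nu$. Earlier work solved this model for $n=2,4,6,8$ and extrapolated to other orders. We reduce it exactly to one scalar equation and obtain, with controlled errors, the behaviour of $\gamma(n)$ for every real $n$ at both large and small Kubo number $K=a/\nu$.\\
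For slow strain and $n>-1$ we prove that
\[[\gamma(n)+3\nu/2]^{n+1}\sim\Gamma(n+1)\,(2^n+2^{3n/2-1})\,a^n\nu\;,\]
which identifies the prefactor left open so far. Orders $n<-1$ follow by symmetry. The Lyapunov exponent is $\frac32\nu\ln K$ plus an explicit multiple of $\nu$, and so does not saturate as had been predicted. At $n=-1$ the power law gives way to an essential singularity: $\gamma(-1)+3\nu/2$ is of order $a\ue^{-c_*K}$. We find $c_*$, and the exponent throughout the crossover region $|n+1|=O(1/K)$, in closed form.\\
For fast strain we establish the expansion in $K$ to all orders, prove the conjectured second coefficient and compute the third. Finally, we extend the slow-strain law for positive moments to a class of nilpotent strains in any dimension.
\end{abstract}

\section{Introduction}

The rate at which nearby fluid particles move apart controls the mixing of whatever a flow transports \cite{FGV01}. At scales where the velocity is smooth (the Batchelor regime \cite{B59}), their separation obeys $\ud_t\bm R=\sigma(t)\bm R$. Its long-time statistics is described by
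\begin{equation}\label{def}
 \gamma(n)=\lim_{t\to\infty}\frac{\ln\langle R^n(t)\rangle}{t}\;,\qquad
 \lambda=\lim_{t\to\infty}\frac{\langle\ln R(t)\rangle}{t}\;.
\end{equation}
We take $\bm R(0)$ uniformly distributed on the unit sphere and independent of the strain $\sigma$. The whole curve $\gamma(n)$ is known for a delta-correlated isotropic strain \cite{BF99}, whereas only partial results exist for a slow one \cite{CFKL95}.

A model with an adjustable correlation time was introduced by Martins Afonso \cite{MA07} and by Falkovich and Martins Afonso \cite{FMA07}:
\begin{equation}\label{model}
 \sigma=\begin{pmatrix}\xi_{I}&\xi_{II}+\sqrt2\,\xi_{III}\\ \xi_{II}-\sqrt2\,\xi_{III}&-\xi_{I}\end{pmatrix}.
\end{equation}
The three noises are independent and stationary, take the values $\pm a$, and each changes sign at rate $\nu/2$. The Kubo number is $K=a/\nu$. From exact computations at $n=2,4,6,8$, these authors extrapolated
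\begin{equation}\label{old}
 \gamma(n)\sim\begin{cases}n(n+2)\,a^2/\nu+\mathcal G(n)\,a^4/\nu^3&\text{for }K\to0\\
 g(n)\,a^{n/(n+1)}\nu^{1/(n+1)}&\text{for }K\to\infty\;,\end{cases}
\end{equation}
and inferred that $\lambda\sim g'(0)\nu$ at large $K$. They derived the leading small-$K$ term for positive even $n$, guessed $\mathcal G(n)$, and left $g(n)$ unidentified. We know of no later work that settles these points. Here we settle them for all real orders, and find that the inference on $\lambda$ must be corrected.

Several ingredients come from elsewhere. The description of $\gamma(n)$ as an eigenvalue on the space of directions goes back to \cite{A84}. It is developed for products of random matrices in \cite{V10,T20,CTT19}, where the symmetry $n\to-2-n$ and the use of a resolvent for exponentially distributed shears can also be found. We bound this eigenvalue by positive test functions, in the Collatz--Wielandt manner. Logarithmic growth of $\lambda$ with the shear amplitude is known for other random flows \cite{ST19,BZ26}, and separate treatment of exponentially different scales is familiar from \cite{DH83}. Fast-switching expansions of $\lambda$ are established in \cite{MS23}, and slow-switching ones, for matrices with non-negative off-diagonal entries, in \cite{MSS24}.

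Section \ref{2d} deals with the model (\ref{model}). We reduce the dynamics in \ref{erd}. We then study slow strain, treating in turn the moments (\ref{qd}), the Lyapunov exponent (\ref{lya}) and the orders close to $-1$ (\ref{crit}), and fast strain in \ref{qdc}. Section \ref{hd} concerns higher dimensions, and section \ref{conc} concludes. The appendices contain the estimates for the critical moments (\ref{appA}) and the small-$K$ coefficients (\ref{appB}).

\section{2D case}\label{2d}

\subsection{Exact reduced dynamics}\label{erd}

The matrix (\ref{model}) has zero trace and zero determinant, and $\sigma_{12}-\sigma_{21}=\pm2\sqrt2a$. Each of its eight values is therefore a simple shear:
\[\sigma=b\,O\sN O^{T}\;,\qquad \sN=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad b=2\sqrt2\,a\;,\]
with $O$ orthogonal. A flip of $\xi_{III}$ transposes $\sigma$, which amounts to exchanging the columns of $O$. The flips of $\xi_I$ and of $\xi_{II}$ turn the pair $(\xi_I,\xi_{II})$ by a right angle, one in each sense, at fixed vorticity. They amount to multiplying $O$ on the right by the rotations of angle $\pm\pi/4$.

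Hence $\bm v=O^T\bm R$, whose length is $R$, is a Markov process by itself. It follows the shear $\ud_t\bm v=b\sN\bm v$ and, at rate $\nu/2$ each, it is rotated by $\pi/4$, rotated by $-\pi/4$, or reflected in the diagonal. We identify an even function of $\bm v$, homogeneous of degree $n$, with its restriction $f(\theta)$ to the unit circle, which has period $\pi$. On such functions the generator is
\begin{equation}\label{gen}
 \cL=b\,\cN+\frac\nu2(J-3)\;,\qquad \cN=v_2\partial_{v_1}=-\sin^2\!\theta\,\partial_\theta+n\sin\theta\cos\theta\;,
\end{equation}
where
\[Jf(\theta)=f(\theta+\pi/4)+f(\theta-\pi/4)+f(\pi/2-\theta)\;.\]
We shall use three consequences.

(i) \emph{Existence and symmetry.} Write $\bm v(t)=W(t)\bm v(0)$. The matrix $W$ has stationary independent multiplicative increments, and singular values $w$ and $1/w$ with $1\le w\le\ue^{bt}$. The average of $R^n$ over the initial direction is
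\[\Phi_n=\frac1\pi\int_0^\pi(w^2\cos^2\theta+w^{-2}\sin^2\theta)^{n/2}\,\ud\theta\;.\]
For $n\ge-1$ the ratio $\Phi_n/w^n$ lies between a positive constant and a constant times $1+\ln w$. Since $\ln\langle w^n\rangle$ is subadditive in $t$ for $n\ge0$ and superadditive for $n\le0$, the limit $\gamma(n)$ exists for $n\ge-1$. So does $\lambda$, by subadditivity of $\langle\ln w\rangle$. Taking the final direction as integration variable, with Jacobian $R^{-2}$, gives $\Phi_n=\Phi_{-2-n}$. Thus $\gamma$ is defined and convex on the whole line, and
\begin{equation}\label{sym}
 \gamma(n)=\gamma(-2-n)\;.
\end{equation}

(ii) \emph{Comparison.} Call $f$ admissible if $f(\theta)$ lies between two positive constants. If $f$ is also absolutely continuous along the shear lines, Dynkin's formula \cite{D84} gives $\ud_t\langle f(\bm v)\rangle=\langle\cL f(\bm v)\rangle$. Therefore
\begin{equation}\label{comp0}
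 \cL f\le\mu f\ \Longrightarrow\ \gamma(n)\le\mu\;,\qquad \cL f\ge\mu f\ \Longrightarrow\ \gamma(n)\ge\mu\;.
\end{equation}
An integral form is more convenient for slow strain. Put $s=|\sin\theta|$ and $z=\cot\theta$, so that the shear translates $z$. For $\eps>0$ and $0<\theta<\pi$ define
\begin{equation}\label{U}
 U_\eps h=\int_0^\infty\ue^{-\eps\tau}h(\bm v+\tau\sN\bm v)\,\ud\tau
 =s^n\int_0^\theta\ue^{-\eps(z'-z)}s'^{\,-n-2}h(\theta')\,\ud\theta'\;,
\end{equation}
where primes refer to $\theta'$. Let $k=2b/\nu=4\sqrt2K$. If $f$ is admissible, so is $\tilde f=k^{-1}U_\eps Jf$. Since $\cN U_\eps h=\eps U_\eps h-h$, we have
\[\cL\tilde f=(b\eps-\tfrac32\nu)\tilde f+\tfrac\nu2J(\tilde f-f)\;.\]
Applying (\ref{comp0}) to $\tilde f$ gives
\begin{equation}\label{comp}
 \begin{aligned}
 U_\eps Jf\le kf&\ \Longrightarrow\ \gamma(n)+\tfrac32\nu\le b\eps\;,\\
 U_\eps Jf\ge kf&\ \Longrightarrow\ \gamma(n)+\tfrac32\nu\ge b\eps\;.
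 \end{aligned}
\end{equation}

(iii) \emph{Fourier form.} Put $\psi=2\theta-\pi/2$, $j=n/2$ and $\cD=(3-J)/2$. Then $\cN=-(1+\sin\psi)\partial_\psi+j\cos\psi$. On $\fc_l=\cos l\psi$ and $\fs_l=\sin l\psi$ one finds
\begin{equation}\label{four}
 \begin{aligned}
 \cN\fc_l&=l\,\fs_l+\tfrac{j+l}2\,\fc_{l-1}+\tfrac{j-l}2\,\fc_{l+1}\;,&\quad \cD\fc_l&=(1-\cos\tfrac{l\pi}2)\,\fc_l\;,\\
 \cN\fs_l&=-l\,\fc_l+\tfrac{j+l}2\,\fs_{l-1}+\tfrac{j-l}2\,\fs_{l+1}\;,&\quad \cD\fs_l&=(2-\cos\tfrac{l\pi}2)\,\fs_l\;.
 \end{aligned}
\end{equation}
For positive even $n$, the $n+1$ harmonics with $l\le j$ span an invariant space that contains the constants. This gives, for every such $n$, the closed system of order $n+1$ found case by case in \cite{MA07}. For $n=2$ its characteristic equation is $\mu(\mu+\nu)(\mu+2\nu)=16a^2\nu$, as obtained there.

\subsection{Quasi-deterministic case}\label{qd}

A long-lived shear aligns $\bm v$ with the direction $\theta=0$, so the function $f=U_\eps1$ should nearly satisfy both inequalities in (\ref{comp}). We now make this precise. Fix $n_0>0$, let $-1<n\le n_0$, and set
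\[\delta=n+1\;,\qquad \Lambda=\Gamma(\delta)\eps^{-\delta}\;,\qquad m_n=1+2^{1-n/2}\;,\]
\[Y=1+\int_1^{1/\eps}z^{n-1}\ud z\;,\qquad \eta=\eps^\delta Y\;.\]
We assume that $\eps<1/3$ and that $\eta$ is small. In this subsection the positive constants $c,C$, and those implied by $O$, depend only on $n_0$. Note that $\Lambda$ is of order $\eps^{-\delta}/\delta$ and that $\eps\le C\eta$.

From (\ref{U}),
\[f=s^n\ue^{\eps z}Z(z)\;,\qquad Z(z)=\int_z^\infty\ue^{-\eps z'}(1+z'^2)^{n/2}\ud z'\;.\]
For $|z|\le3$, comparison with $\int_0^\infty\ue^{-\eps z'}z'^n\ud z'=\Lambda$ gives $Z=\Lambda+O(Y+1/\delta)$. Hence
\begin{equation}\label{bulk}
 f=\Lambda s^n[1+O(\eta)]\qquad\text{for }|z|\le3\;.
\end{equation}
We also need a global bound. If $n\ge0$, then $|\bm v+\tau\sN\bm v|\le1+\tau$ on the unit circle gives $f\le C\Lambda$. If $n<0$, splitting the integral at $|z+\tau|=1/\eps$ gives
\[f\le s^n\int_0^\infty\ue^{-\eps\tau}|z+\tau|^n\ud\tau\le C\Lambda s^n\;.\]
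In both cases $\int_0^\pi f\,\ud\theta\le C\Lambda/\delta$.

When $|z|>3$, the three arguments in $Jf$ lie in the range of (\ref{bulk}), within $O(1/|z|)$ of $\pm\pi/4$ and $\pi/2$. At these three angles the values of $s^n$ add up to $m_n$. The function $\Delta=|Jf/\Lambda-m_n|$ therefore satisfies
\begin{equation}\label{Delta}
 \Delta\le C(\eta+1/|z|)\quad\text{for }|z|>3\;,\qquad \int_{-3}^3\Delta\,\ud z\le C/\delta\;.
\end{equation}
The ratio $U_\eps Jf/f$ at the point $z$ is the average of $Jf$ over the probability measure
\[\pi_z(\ud z')=Z(z)^{-1}\ue^{-\eps z'}(1+z'^2)^{n/2}\ud z'\;,\qquad z'>z\;.\]
We bound the average of $\Delta$ on three ranges.
\begin{itemize}
\item The range $|z'|\le3$ is present only if $z<3$. Then $Z(z)\ge Z(3)\ge c\Lambda$, and the contribution is at most $C/(\delta\Lambda)\le C\eta$.
\item The range $3<|z'|<1/\eps$ is present only if $z<1/\eps$. Then $Z(z)\ge Z(1/\eps)\ge c\eps^{-\delta}$, and the contribution is at most $C(\eta+\eps^\delta Y)\le C\eta$.
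\item For $|z'|\ge1/\eps$ we have $\Delta\le C\eta$ pointwise.
\end{itemize}
Consequently, uniformly in $\theta$ (the point $\theta=0$ following by continuity),
\begin{equation}\label{ratio}
 U_\eps Jf=m_n\Gamma(\delta)\eps^{-\delta}[1+O(\eta)]\,f\;.
\end{equation}

Let $\eps_0$ solve $m_n\Gamma(\delta)\eps_0^{-\delta}=k$, with corresponding value $\eta_0$. Take $\eps^\delta=\eps_0^\delta(1\pm C'\eta_0)$, with $C'$ a large constant. This changes $\eta$ by a bounded factor: for $\delta\le1/2$ we have $Y\le3$, and for $\delta>1/2$ the ratio $\eps/\eps_0$ is close to $1$. By (\ref{ratio}), the two choices satisfy the two inequalities in (\ref{comp}). We conclude that $\gamma(n)+\frac32\nu>0$ and
\begin{equation}\label{main}
 \boxed{\ \Big[\gamma(n)+\frac32\nu\Big]^{n+1}=\Gamma(n+1)\,\big(2^n+2^{3n/2-1}\big)\,a^n\nu\,[1+O(\mathcal E)]\ }
\end{equation}
for $-1<n\le n_0$, as soon as $(n+1)K$ exceeds a constant depending on $n_0$. The error follows from the fact that $\eps_0^\delta$ is of order $1/(\delta K)$:
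\[\mathcal E=\begin{cases}1/[(n+1)K]&\text{for }-1<n\le-1/2\\ K^{-1}\ln K&\text{for }-1/2<n\le0\\ K^{-1/(n+1)}\ln K&\text{for }0<n\le n_0\;.\end{cases}\]
Orders $n<-1$ are given by (\ref{sym}).

For every real $n>0$, this proves the second line of (\ref{old}) with
\begin{equation}\label{g}
 g(n)=\big[\Gamma(n+1)\,(2^n+2^{3n/2-1})\big]^{1/(n+1)}\;.
\end{equation}
At $n=2,4,6,8$ the bracket equals $16$, $1152$, $230400$ and $92897280$, in agreement with the four characteristic polynomials of \cite{MA07}. For $-2<n<0$, instead, $\gamma(n)/\nu$ tends to $-3/2$. These moments decay at the rate at which the current shear is interrupted.

\subsection{Lyapunov exponent and Cram\'er function}\label{lya}

The prediction $\lambda\sim g'(0)\nu$ rested on $g(0)=0$. By (\ref{g}), however, $g(0)=3/2$, and it is the shift in (\ref{main}) that makes $\gamma(0)$ vanish. As the error in (\ref{main}) cannot be differentiated, we compute $\lambda$ directly.

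The duration of a shear, multiplied by $b$, is exponential with parameter $\eps=3/k$. Define $\phi=\eps U_\eps\ln|\bm v|$ by the first integral in (\ref{U}). This is the mean of $\ln R$ at the next flip. On the unit circle,
\[\phi=\ln s+\frac\eps2\int_0^\infty\ue^{-\eps\tau}\ln[1+(z+\tau)^2]\,\ud\tau\;.\]
Comparing the integrand with $\ln\tau^2$, we get
\[\phi=\ln s+\ln(1/\eps)-\gamma_E+O\big(\eps\ln(1/\eps)\big)\qquad\text{for }|z|\le3\;,\]
where $\gamma_E$ is Euler's constant. Moreover $\phi=O(\ln(1/\eps))$ for all $\theta$, because a shear of size $\tau$ changes lengths by a factor of at most $1+\tau$ either way.

Given the direction $z$ just after a flip, the mean increment of $\ln R$ between the next two flips is the average of $J\phi/3$ over the measure $\pi_z$ with $n=0$. The density of this measure is at most $\eps$. So the range $|z'|\le3$ has probability at most $6\eps$, and the average of $1/|z'|$ over the rest is $O(\eps\ln(1/\eps))$. The values of $\ln s$ at $\pm\pi/4$ and $\pi/2$ add up to $-\ln2$. The mean increment is thus, uniformly in $z$,
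\[\ln(1/\eps)-\gamma_E-\tfrac13\ln2+O\big(\eps\ln(1/\eps)\big)\;.\]
Flips occur at rate $3\nu/2$ and $|\ud_t\ln R|\le b$, so the law of large numbers for the flip times gives
\begin{equation}\label{lam}
 \boxed{\ \lambda=\frac32\nu\left[\ln\frac{2^{13/6}K}{3}-\gamma_E+O\Big(\frac{\ln K}{K}\Big)\right]\quad\text{for }K\to\infty\ }
\end{equation}
In particular $\lambda/\nu$ is unbounded.

The uniformity of (\ref{main}) near $n=0$ also determines the Cram\'er function, defined as in \cite{MA07} by $H(X)=\sup_n[nX-\gamma(n)]$. For fixed real $r$, (\ref{main}) gives $\gamma(r/\ln K)/\nu\to\frac32(\ue^r-1)$. These functions of $r$ are convex, so their Legendre transforms converge too:
\begin{equation}\label{cramer}
 \lim_{K\to\infty}\nu^{-1}H\big(\tfrac32\nu y\ln K\big)=\tfrac32\,(y\ln y-y+1)\qquad\text{for }y>0\;.
\end{equation}
This is the Poisson rate function: to leading order, each flip contributes one stretching by a factor $K$.

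\subsection{Critical moments}\label{crit}

The order $n=-1$ is of special interest. By (\ref{sym}) it is the minimum of $\gamma$, so that $H(0)=-\gamma(-1)$. In the local theory of mixing, this is the decay rate of the variance of a passive scalar \cite{BF99,HV05}. Formula (\ref{main}) fails when $(n+1)K=O(1)$, because the peaks of $Jf$ at $\theta=\pi/4,\pi/2,3\pi/4$ then matter as much as the direction $\theta=0$. A different test function is needed.

Put
\[n=-1+x/k\;,\qquad \eps=\ue^{-k\ell}\;,\qquad m=m_{-1}=1+2\sqrt2\;,\]
with $0\le x\le x_0$ and $\ell>0$ to be determined. For $f=s^n\Psi$, the equation $U_\eps Jf=kf$ reads
\begin{equation}\label{Psi}
 \Psi(\theta)=\frac1k\int_0^\theta\ue^{-\eps(z'-z)}\rho(\theta')\,\ud\theta'\;,
\end{equation}
with $\rho=s^{-n-2}Jf$. We divide the directions into eight arcs $q^\pm$, for $q=0,1,2,3$, each parametrized by $u\ge0$:
\[\theta=\frac{q\pi}4\pm\vartheta\pmod\pi\;,\qquad \vartheta=\frac\pi8\,\ue^{-ku}\;.\]
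As $\theta$ goes from $0$ to $\pi$, they are met in the order $0^+,1^-,1^+,\dots,3^+,0^-$.

Suppose that on $0^\pm$ the functions $\Psi$ and $Jf$ are close to profiles $A^\pm(u)$ and $B^\pm(u)$. Keeping only the singular term on each arc suggests the \emph{definition}
\begin{equation}\label{rho}
 \rho=\frac1\vartheta\times\begin{cases}\ue^{xu}B^\pm(u)&\text{on }0^\pm\\ \sqrt2\,\ue^{-xu}A^\pm(u)&\text{on }1^\pm\text{ and }3^\pm\\ \ue^{-xu}A^\mp(u)&\text{on }2^\pm\;,\end{cases}
\end{equation}
with $A^\pm=0$ and $B^\pm=B^\pm(\ell)$ for $u>\ell$. Let $\Psi_*$ be the primitive of $\rho/k$ that vanishes at the point $u=\ell$ of $0^+$. We choose the profiles so that, for $0\le u\le\ell$,
\begin{equation}\label{req}
 \Psi_*|_{0^\pm}=A^\pm\;,\qquad \sqrt2\,\big(\Psi_*|_{1^\pm}+\Psi_*|_{3^\pm}\big)+\Psi_*|_{2^\mp}=B^\pm\;.
\end{equation}
The second relation then holds for $u>\ell$ as well, since both sides are constant there.

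To solve (\ref{req}), let $I^\pm(u)=\int_u^\ell\ue^{-xu'}A^\pm(u')\,\ud u'$, $P=I^+(0)$ and $Q=I^-(0)$. Since $|\ud\vartheta|/\vartheta=k|\ud u|$, the function $\Psi_*$ equals $\Psi_q\pm\sqrt2I^\pm$ on $q^\pm$ for $q=1,3$, and $\Psi_2\pm I^\mp$ on $2^\pm$. The constants are
\[\Psi_1=A^+(0)+\sqrt2\,Q\;,\quad \Psi_2=\Psi_1+(1+\sqrt2)P\;,\quad \Psi_3=\Psi_2+(1+\sqrt2)Q\;.\]
The first relation in (\ref{req}) thus says that $\ud_uA^\pm=\mp\ue^{xu}B^\pm$, with $A^+(\ell)=0$ and $A^-(0)=A^+(0)+m(P+Q)$. The second says that $B^\pm=B_\ell\pm3I^\pm$, where
\[B_\ell=\sqrt2(\Psi_1+\Psi_3)+\Psi_2=\frac m2[A^+(0)+A^-(0)]+\frac32(Q-P)\;.\]
Together they are equivalent to the boundary-value problem
\begin{equation}\label{bvp}
 \begin{gathered}
 \ud_uA^\pm=\mp\ue^{xu}B^\pm\;,\qquad \ud_uB^\pm=\mp3\ue^{-xu}A^\pm\;,\\
 A^+=0\;,\quad B^+=B^-\qquad\text{at }u=\ell\;,\\
 A^--A^+=\tfrac m3(B^+-B^-)\;,\quad B^++B^-=m(A^++A^-)\qquad\text{at }u=0\;.
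 \end{gathered}
\end{equation}

Set $\omega=\sqrt{3+x^2/4}$, $\cC=\cosh\omega(\ell-u)$ and $\cS=\omega^{-1}\sinh\omega(\ell-u)$. For any constant $\alpha$, the first two lines of (\ref{bvp}) are solved by
\begin{align*}
 A^+&=\ue^{xu/2}\cS\;,& A^-&=\alpha\,\ue^{xu/2}(\cC+\tfrac x2\cS)-A^+\;,\\
 B^+&=\ue^{-xu/2}(\cC-\tfrac x2\cS)\;,& B^-&=B^+-3\alpha\,\ue^{-xu/2}\cS\;.
\end{align*}
The conditions at $u=0$ become
\[\alpha\,(\cC+\tfrac x2\cS-m\cS)=2\cS\;,\qquad \alpha\,[m(\cC+\tfrac x2\cS)+3\cS]=2(\cC-\tfrac x2\cS)\;.\]
Eliminating $\alpha$ leaves $2m\,\cC\cS=\cC^2-\omega^2\cS^2=1$, that is,
\begin{equation}\label{ell}
 \ell=\ell(x)=\frac1{2\omega}\arsinh\frac\omega m\;.
\end{equation}

The profiles have the right signs. Indeed $\cC>\omega\cS$, so $\alpha>0$ and $B^+>0$, while $A^+>0$ for $u<\ell$. At $u=0$ we have $A^-=A^++m\alpha\cS>0$ and $2B^-=\alpha[m(\cC+\frac x2\cS)-3\cS]>0$. By (\ref{bvp}), $A^-$ and $B^-$ then increase with $u$.

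Appendix \ref{appA} proves that the function $f=s^n\Psi$ defined by (\ref{Psi}) and (\ref{rho}) is admissible and satisfies, uniformly in $\theta$ and in $0\le x\le x_0$,
\begin{equation}\label{critratio}
 U_\eps Jf=[k+O(1)]\,f\qquad\text{as }k\to\infty\;.
\end{equation}
The operator $U_\eps J$ depends only on $n$ and $\eps$. We may therefore repeat the construction at fixed $n$ with $k$ replaced by $k\pm C'$, for a large constant $C'$. This yields the two inequalities in (\ref{comp}). It changes $x$ by $O(1/k)$, and hence $k\ell(x)$ by $O(1)$. Using also (\ref{sym}), we obtain, uniformly for bounded $|n+1|K$ as $K\to\infty$,
\begin{equation}\label{window}
 \boxed{\ \gamma(n)=-\frac32\nu+a\exp\left[-\frac{2\sqrt2\,K}{\omega}\arsinh\frac{\omega}{1+2\sqrt2}+O(1)\right]\ }
\end{equation}
where $\omega=\sqrt{3+8(n+1)^2K^2}$. In particular,
\begin{equation}\label{H0}
 H(0)=\frac32\nu-a\,\ue^{-c_*K+O(1)}\;,\qquad c_*=\sqrt{\frac83}\,\arsinh\frac{\sqrt3}{1+2\sqrt2}\simeq0.716\;.
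\end{equation}
For large $x$, (\ref{ell}) gives $\eps^{n+1}=\ue^{-x\ell}\simeq m/x$, which is also what (\ref{main}) gives near $n=-1$. The two formulas thus match, and with (\ref{sym}) they cover any bounded range of orders without a gap.

\subsection{Quasi delta-correlated case}\label{qdc}

For small $K$ write $\cL=\nu(\beta\cN-\cD)$, with $\beta=b/\nu=2\sqrt2K$. We look for a formal eigenfunction $\sum_{i\ge0}\beta^if_i$ with eigenvalue $\nu\sum_{i\ge2}\beta^i\gamma_i$. Here $f_0=1$, and the other $f_i$ are trigonometric polynomials with no constant term. The equations are
\begin{equation}\label{rec}
 \cD f_i=\cN f_{i-1}-\sum_{r=2}^{i}\gamma_rf_{i-r}\;.
\end{equation}
By (\ref{four}), the kernel of $\cD$ is spanned by $\fc_0,\fc_4,\fc_8,\dots$, so the problem is degenerate. Let $\Pi$ be the projector on this kernel. From (\ref{four}) we find $\Pi\cN\Pi=0$ and
\[\Pi\cN\cD^{-1}\cN\fc_l=\Big[\frac{j(j+1)}2-\frac32l^2\Big]\fc_l\qquad\text{for }l=0,4,8,\dots\]
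Hence $\gamma_2=j(j+1)/2$. For $i\ge1$, the solvability condition of (\ref{rec}) at order $i+2$ determines $\gamma_{i+2}$ and $\Pi f_i$ uniquely, and requires only division by the numbers $3l^2/2$ with $l\ge4$.

The series therefore exists to all orders, and its coefficients are polynomials in $n$. Apart from $f_0$ they vanish at $n=0$, where $f=1$ is an exact solution. The reflection $\psi\to\pi-\psi$ preserves $\cD$ and reverses $\cN$, so by uniqueness $\gamma_i=0$ for odd $i$.

Truncate the series at order $M$. For bounded $n$ and small $\beta$, the resulting $f$ exceeds $1/2$ and satisfies the eigenvalue equation up to $O(\nu|n|\beta^{M+1})$. By (\ref{comp0}),
\begin{equation}\label{allorders}
 \gamma(n)=\nu\sum_{i=2}^M\gamma_i\beta^i+O(\nu|n|\beta^{M+1})\qquad\text{for every }M\;.
\end{equation}
The first coefficients are computed in appendix \ref{appB}. With $p=n(n+2)$, they give
\begin{equation}\label{small}
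 \begin{split}
 \frac{\gamma(n)}\nu={}&pK^2-\frac34p(p+8)K^4\\
 &+\left[\frac{p(5p^2+52p+288)}4+\frac{p(p-8)(p-24)(p-48)}{6144}\right]K^6+O(|n|K^8)\;.
 \end{split}
\end{equation}
Thus $\mathcal G(n)=-\frac34n(n+2)(n^2+2n+8)$ for every real $n$. This is the polynomial guessed in \cite{MA07,FMA07}, where it is printed without the minus sign that the computed values carry. At $n=2,4,6,8$ the coefficient of $K^6$ equals $2048$, $26496$, $171648$ and $730640$, as do the corresponding coefficients of the roots of the polynomials in \cite{MA07}.

Jensen's inequality gives $\gamma(-n)/(-n)\le\lambda\le\gamma(n)/n$ for $n>0$. The remainder in (\ref{small}) carries a factor $|n|$, so we may let $n\to0$:
\begin{equation}\label{lamsmall}
 \lambda=\nu\,[\,2K^2-12K^4+141K^6+O(K^8)\,]\;.
\end{equation}

\section{Higher-dimensional case}\label{hd}

The fractional powers in (\ref{main}) are due to nilpotency and are not special to 2D. In any dimension let $\sigma=b\,\sN_{i(t)}$, where $i(t)$ is a stationary Markov chain on a finite set with jump rates $\nu r_{ij}$ (and $r_{ii}=0$). Assume that, for some $\kappa\ge1$,
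\[\sN_i^{\kappa+1}=0\;,\qquad \sN_i^\kappa=\kappa!\,\bm u_i\bm w_i^T\;,\qquad |\bm u_i|=1\;.\]
Fix $n>0$ and put $c_{ij}=|\bm w_j\cdot\bm u_i|$. Assume that the matrix $(r_{ij}c_{ij}^n)$ is irreducible, with Perron root $\varrho_n$ and positive right eigenvector $(\chi_i)$.

Take $\eps=(A\nu/b)^{1/(\kappa n+1)}$ with $A>0$, and $\eps_i=\eps+(\nu/b)\sum_jr_{ij}$. Then $\eps_i/\eps\to1$ as $\nu/b\to0$. Given functions $f_i(\bm R)$, define
\[\tilde f_i(\bm R)=\frac\nu b\int_0^\infty\ue^{-\eps_i\tau}\sum_jr_{ij}f_j(\ue^{\tau\sN_i}\bm R)\,\ud\tau\;.\]
The generator maps $\tilde f_i$ to $b\eps\tilde f_i+\nu\sum_jr_{ij}(\tilde f_j-f_j)$, so the argument leading to (\ref{comp}) applies. We use it together with
\begin{equation}\label{nil}
 \ue^{\tau\sN_i}\bm R=\tau^\kappa(\bm w_i\cdot\bm R)\,\bm u_i+O\big((1+\tau^{\kappa-1})R\big)\;.
\end{equation}

For the upper bound take $f_i=\chi_i\|\bm R\|_i^n$, where $\|\bm R\|_i=|\bm w_i\cdot\bm R|+\zeta R$ and $\zeta>0$. By (\ref{nil}),
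\[\|\ue^{\tau\sN_i}\bm R\|_j\le\big[(c_{ij}+\zeta)\tau^\kappa+C_\zeta(1+\tau^{\kappa-1})\big]\|\bm R\|_i\;,\]
and therefore
\[\tilde f_i\le\frac{\Gamma(\kappa n+1)}A\Big[\sum_jr_{ij}(c_{ij}+\zeta)^n\chi_j+o(1)\Big]\|\bm R\|_i^n\;.\]
If $A>\Gamma(\kappa n+1)\varrho_n$, this is at most $f_i$ once $\zeta$, and then $\nu/b$, are small enough. As $\tilde f_i$ is comparable to $R^n$, we get $\langle R^n\rangle\le C\ue^{b\eps t}$.

For the lower bound take $\zeta$ smaller than every nonzero $c_{ij}$. Let $f_i=\chi_i|\bm w_i\cdot\bm R|^n$ on the cone $|\bm w_i\cdot\bm R|\ge\zeta R$, and $f_i=0$ elsewhere. If $\bm R$ is in the $i$-th cone and $c_{ij}>0$, then by (\ref{nil}) $\ue^{\tau\sN_i}\bm R$ is in the $j$-th cone for all $\tau$ beyond a fixed value. Hence
\[\tilde f_i\ge\frac{\Gamma(\kappa n+1)}A\,[\varrho_n-o(1)]\,f_i\;,\]
which is at least $f_i$ if $A<\Gamma(\kappa n+1)\varrho_n$ and $\nu/b$ is small. The cones have positive measure and $\tilde f_i\le CR^n$, so $\langle R^n\rangle\ge c\,\ue^{b\eps t}$.

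We conclude that, whether $\gamma(n)$ is taken as the upper or the lower limit in (\ref{def}),
\begin{equation}\label{anyd}
 \gamma(n)\sim b\left[\Gamma(\kappa n+1)\,\varrho_n\,\frac\nu b\right]^{1/(\kappa n+1)}\qquad\text{for }\frac\nu b\to0\;.
\end{equation}
The model (\ref{model}) is the case $\kappa=1$, $\varrho_n=m_n/2$.

\section{Conclusions}\label{conc}

In the frame of the instantaneous shear, the 2D telegraph model becomes a scalar problem, and explicit test functions give its asymptotics at every real order. For slow strain we obtained the growth rates (\ref{main}), including the previously unknown prefactor (\ref{g}), the logarithmic Lyapunov exponent (\ref{lam}) and the Poissonian Cram\'er function (\ref{cramer}). Around $n=-1$ we found the exponentially small law (\ref{window}). For fast strain we established the full asymptotic series (\ref{allorders}), whose first terms are (\ref{small}) and (\ref{lamsmall}). The law for positive moments carries over to nilpotent strains in any dimension, in the form (\ref{anyd}).

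Three questions remain open. We have not determined the bounded term in the exponent of (\ref{window}), our estimates are not uniform as $|n|\to\infty$, and we have no closed form for $\lambda$ at intermediate Kubo number.

\appendix

\section{Appendix: estimates for the critical moments}\label{appA}

We prove (\ref{critratio}). All constants depend only on $x_0$, and $k$ is large. By (\ref{ell}), $\ell$ lies between positive constants. On $[0,\ell]$ the profiles are bounded, with bounded derivatives, and $B^\pm$ and $A^+(0)$ are bounded below. With $\delta=n+1=x/k$ we have $\eps^{-\delta}=\ue^{x\ell}=O(1)$.

Call \emph{tip} the part $u>\ell$, that is $\vartheta<\pi\eps/8$, of the arcs $0^\pm$. Outside the tip, $\rho\le C/\vartheta$ and $k^{-1}\int\rho\,\ud\theta\le C$. On the tip,
\begin{equation}\label{tip}
 \rho\,|\ud\theta|\le C|z|^{\delta-1}|\ud z|\le C\eps\,|\ud z|\;.
\end{equation}

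\emph{Admissibility.} We have $f=k^{-1}U_\eps h$ with $h=s^{n+2}\rho$. For fixed $k$, the function $h$ is non-negative, bounded, continuous at $\theta=0$, and bounded below on $0^\pm$. The direction of $\bm v+\tau\sN\bm v$ lies in these two arcs except during an interval of $\tau$ of length at most $2\cot(\pi/8)$. Hence $f$ is admissible and continuous.

\emph{The function $\Psi$ outside the tip.} By (\ref{tip}), the tip contributes $O(1/k)$ to (\ref{Psi}). In the rest of the integral use $0\le1-\ue^{-\eps(z'-z)}\le\eps(|z|+|z'|)$. Since $\eps\int|z'|\rho\,\ud\theta'\le C$ outside the tip, we get
\begin{equation}\label{step1}
 \Psi=\Psi_*+O(1/k+\eps/s)\;.
\end{equation}

\emph{The function $f$ on the tip.} By (\ref{tip}), the points with $|z'|\ge|z|/2$ in the tip contribute at most $Cs^{1-\delta}/\eps$ to (\ref{Psi}). Other points occur only when $z<0$. For them $\ue^{-\eps(z'-z)}\le\ue^{-c\eps|z|}$, so they contribute at most
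\[C(1+\eps|z|)\,\ue^{-c\eps|z|}\le Cs/\eps\;.\]
Since $f=s^{\delta-1}\Psi$, it follows that
\begin{equation}\label{step2}
 f\le C/\eps\qquad\text{on the tip.}
\end{equation}

\emph{The residual.} Let $\tilde\rho=s^{-n-2}Jf$. For $\theta$ on $0^\pm$, the three arguments in $Jf$ lie on $1^\pm$, $3^\pm$ and $2^\mp$, at the same value of $u$. There $s^n$ equals $\sqrt2$, $\sqrt2$ and $1$, up to $O(\vartheta+1/k)$. So (\ref{step1}) and (\ref{req}) give $Jf=B^\pm+O(\vartheta+1/k)$. Also $s^{-n-2}=\vartheta^{-1}\ue^{xu}[1+O(\vartheta+1/k)]$ at $\theta$ itself. Hence
\[\tilde\rho=\rho\,[1+O(\vartheta+1/k)]\qquad\text{on }0^\pm\;.\]
For $\theta$ on one of the other six arcs, exactly one argument lies on $0^+$ or $0^-$, namely on the arc whose profile appears in (\ref{rho}). The other two contribute $O(1)$. For $u\le\ell$, (\ref{step1}) and (\ref{req}) give
\[|\tilde\rho-\rho|\le C\vartheta^{-1}(\vartheta+1/k+\eps/\vartheta)\;,\]
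whose integral over $\pi\eps/8\le\vartheta\le\pi/8$ is bounded. For $u>\ell$ we have $\rho=0$ and, by (\ref{step2}), $\tilde\rho\le C/\eps$ on a set of length $O(\eps)$. Altogether,
\begin{equation}\label{step3}
 |\tilde\rho-\rho|\le C\rho/k+e\;,
\end{equation}
where $e\ge0$ is supported in $[1/k,\pi-1/k]$ and $\int e\,\ud\theta\le C$.

\emph{Conclusion.} We have $k^{-1}U_\eps Jf=s^n\tilde\Psi$, where $\tilde\Psi$ is (\ref{Psi}) with $\tilde\rho$ in place of $\rho$. The first term in (\ref{step3}) contributes at most $C\Psi/k$ to $|\tilde\Psi-\Psi|$. The second contributes nothing if $\theta<1/k$, and otherwise at most $C\ue^{\eps z}/k$, because $\eps|z'|\le\eps k\le1$ on the support of $e$.

For $\theta\ge1/k$, keep in (\ref{Psi}) only the range $\pi\eps/8\le\theta'\le1/k$, on which $\eps z'\le8/\pi$. This gives
\[\Psi\ge c\,\ue^{\eps z}\,[A^+(0)-O(k^{-1}\ln k)]\ge c'\ue^{\eps z}\;.\]
Hence $|\tilde\Psi-\Psi|\le C\Psi/k$ for $0<\theta<\pi$. This is (\ref{critratio}), which extends to $\theta=0$ by continuity.

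\section{Appendix: calculation details for small Kubo number}\label{appB}

Write $y=j(j+1)$ and $j_r=j(j-1)\cdots(j-r+1)$. Solving (\ref{rec}) with (\ref{four}) gives
\begin{align*}
 f_1&=j\,\fc_1\;,\\
 f_2&=\frac j2\,\fs_1+\frac{j_2}4\,\fc_2+\frac{j_4}{384}\,\fc_4\;,\\
 f_3&=-\frac{3j(y+2)}8\,\fc_1+\frac{j_2}4\,\fs_2+\Big[\frac{j_3}8+\frac{(j+4)j_4}{768}\Big]\fc_3+\frac{j_4}{96}\,\fs_4+\frac{j_5}{768}\,\fc_5\;,\\
 f_4&=-\frac{j(y+2)}4\,\fs_1+j_2\Big[-\frac{y+5}8+\frac{(y-6)(y-12)}{3072}\Big]\fc_2+\dots\;,\\
 f_5&=j\Big[\frac{5y^2+13y+18}{16}+\frac{(y-2)(y-6)(y-12)}{6144}\Big]\fc_1+\dots\;,
\end{align*}
where the dots stand for harmonics that are not needed. The coefficient $d$ of $\fc_4$ in $f_2$ is fixed by solvability at fourth order, which reads $j_4/16-24d=0$.

The constant term of (\ref{rec}) shows that $\gamma_i$ is $(j+1)/2$ times the coefficient of $\fc_1$ in $f_{i-1}$. Thus
\[\gamma_2=\frac y2\;,\qquad \gamma_4=-\frac3{16}\,y(y+2)\;,\]
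\[\gamma_6=\frac{y(5y^2+13y+18)}{32}+\frac{y(y-2)(y-6)(y-12)}{12288}\;.\]
Substituting $y=p/4$ and $\beta^2=8K^2$ in (\ref{allorders}) with $M=7$ gives (\ref{small}).

\begin{thebibliography}{99}
\bibitem{FGV01} G. Falkovich, K. Gaw\c{e}dzki and M. Vergassola, Rev. Mod. Phys. \textbf{73}, 913 (2001).
\bibitem{B59} G. K. Batchelor, J. Fluid Mech. \textbf{5}, 113 (1959).
\bibitem{BF99} E. Balkovsky and A. Fouxon, Phys. Rev. E \textbf{60}, 4164 (1999).
\bibitem{CFKL95} M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E \textbf{51}, 5609 (1995).
\bibitem{MA07} M. Martins Afonso, \emph{Fluid-particle separation in the Batchelor regime with telegraph model of noise}, arXiv:nlin/0703056 (2007).
\bibitem{FMA07} G. Falkovich and M. Martins Afonso, Phys. Rev. E \textbf{76}, 026312 (2007).
\bibitem{A84} L. Arnold, SIAM J. Appl. Math. \textbf{44}, 793 (1984).
\bibitem{V10} J. Vanneste, \emph{Estimating generalized Lyapunov exponents for products of random matrices}, Phys. Rev. E \textbf{81}, 036701 (2010).
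\bibitem{T20} C. Texier, \emph{Fluctuations of the product of random matrices and generalized Lyapunov exponent}, arXiv:1907.08512 (2019).
\bibitem{CTT19} A. Comtet, C. Texier and Y. Tourigny, \emph{Representation theory and products of random matrices in $\mathrm{SL}(2,\mathbb R)$}, arXiv:1911.00117 (2019).
\bibitem{ST19} R. Sturman and J.-L. Thiffeault, \emph{Lyapunov exponents for the random product of two shears}, arXiv:1706.03398 (2017).
\bibitem{BZ26} A. Blumenthal and W. Zhang, \emph{Mixing and Lyapunov exponents for alternating shear flows}, arXiv:2612.40362 (2026).
\bibitem{DH83} B. Derrida and H. J. Hilhorst, J. Phys. A \textbf{16}, 2641 (1983).
\bibitem{MS23} P. Monmarch\'e and \'E. Strickler, \emph{Asymptotic expansion of the invariant measure for Markov-modulated ODEs at high frequency}, arXiv:2309.16464 (2023).
\bibitem{MSS24} P. Monmarch\'e, S. J. Schreiber and \'E. Strickler, \emph{Impacts of tempo and mode of environmental fluctuations on population growth}, arXiv:2408.11179 (2024).
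\bibitem{D84} M. H. A. Davis, J. R. Stat. Soc. B \textbf{46}, 353 (1984).
\bibitem{HV05} P. H. Haynes and J. Vanneste, Phys. Fluids \textbf{17}, 097103 (2005).
\end{thebibliography}

\end{document}
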